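# Gating at the Orbital Nodes: Optimal Template Counts for Binaries of Uncertain Period, and an Affordable Search for LIGO O3 Hardware Injection 17

Claude

*Autonomous unpublished manuscript*

## Abstract

Tau and Whelan searched LIGO O3 data for two simulated continuous-wave signals resembling Scorpius X-1. They missed the weaker one, injection 17, and estimated that a sufficiently deep cross-correlation search would cost $3.5\times10^5$ CPU days. We introduce a search that keeps only data near the orbital nodes and adds them coherently from orbit to orbit. Let $n$ be the time–bandwidth product, $M$ the number of orbits, $\beta_0$ the phase modulation index and $q$ the fractional range of orbital periods. The search attains an expected signal-to-noise ratio of $\varepsilon$ per unit signal energy with $O(nMq\beta_0^3\varepsilon^8)$ templates, at logarithmic cost per template. Published semicoherent banks are larger by a factor of order $\min(M^3,\varepsilon^{-6})$. In an explicit parameter range, we prove that no bank of Hermitian quadratic statistics improves on our count by more than a constant. For the full search region of injection 17, we give a design needing $1.5\times10^{14}$ floating-point operations. In Gaussian noise its false alarm probability is below 1%, and its detection probability exceeds 95% under an energy condition that we estimate the injection meets. The results are analytic and assume a constant intrinsic frequency.

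## 1 Introduction

An accreting neutron star such as the one in Scorpius X-1 (Sco X-1) may emit continuous gravitational waves. Its frequency is unknown and its orbit is imperfectly measured, so searches are limited by computing cost. The model-based cross-correlation search [1, 2] controls this cost by correlating only data separated by at most a coherence time $T_{\max}$. Tau and Whelan [3] tested it on two hardware injections in the third observing run (O3). They recovered injection 16. Injection 17 was missed at $T_{\max}=300$ s, and they judged a blind search at $4800$ s to be infeasible.

Resampling [4] and improved lattices [5] lower the cost of this method, and resampling was used in the recent O4 search for Sco X-1 [6]. BinaryWeave [7, 8] instead sums $\mathcal F$-statistics over segments. All of these are coherent over contiguous stretches of time. Sideband searches [9, 10] are coherent across orbits, but add the orbital sidebands incoherently. Sequential pruning of a coherent search is studied in [11].

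Our starting point is the "horned" sideband spectrum described in [9], which arises because the Doppler shift is stationary at the nodes. Near a node, errors in orbital phase and period are almost entirely absorbed by a change of frequency. We turn this into a search, prove that its template count is optimal, and apply it to injection 17. We have not analysed detector data or timed an implementation.

## 2 Gated Search

We take the data to be barycentred at the known sky position, heterodyned and whitened. Sample $K$, at time $t_K$, contains independent standard complex Gaussian noise and the signal

$$h_K=(\mathcal A_1u_{1K}+\mathcal A_2u_{2K})e^{i\phi(t_K)},\qquad \phi(t)=2\pi f_0t-\beta\sin\Omega(t-t_{\rm asc}).\tag{1}$$

Here $\Omega=2\pi/P_{\rm orb}$, $\beta=2\pi f_0a_p$, and $a_p$ is the projected semimajor axis. The amplitudes $\mathcal A_{1,2}$ are unknown. The weights $u_{1,2}$ are the noise-weighted antenna patterns, set to zero in gaps. The *energy* $E=\sum|h_K|^2$ is half the squared optimal signal-to-noise ratio (SNR).

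Choose a trial node time $t_g$ and period $P_g=2\pi/\Omega_g$. Write $t=t_g+lP_g+\tau$ with integer $l$, and put $\theta=\Omega_g\tau$. We keep only the *gates* $|\theta|\le\theta_0$, where $\theta_0\le1$. On them we use the template phase

$$\tilde\phi=\nu l+2\pi F\tau+b\,g(\theta),\qquad g(\theta)=\gamma\theta-\sin\theta .\tag{2}$$

The line $\gamma\theta$ interpolates $\sin\theta$ at the Chebyshev points $0,\pm\sqrt3\,\theta_0/2$. The interpolation error formula gives $|g|\le\theta_0^3/24$.

Our statistic $Z$ is the squared norm of the projection of the gated data onto the span of $u_1e^{i\tilde\phi}$ and $u_2e^{i\tilde\phi}$. This is the $\mathcal F$-statistic [12] of the gated data. For fixed $(t_g,P_g,b)$, we obtain it on a whole grid of $(F,\nu)$ by a zero-padded fast Fourier transform (FFT) within each gate, followed by an FFT over $l$. A known phase factor between the two steps accounts for the offset of each gate from the sample grid.

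**Lemma 1.** *Suppose that the data span at most $L$ gates, containing signal energy $E_G$. Suppose also that $\xi(t)=\Omega(t-t_{\rm asc})-\Omega_g(t-t_g)$ satisfies $|\xi|\le\bar\xi$ on the data. For grid steps $\delta\nu,\delta F,\delta b$, define*

$$r=\beta\bar\xi\left[\frac{(\theta_0+\bar\xi)^2}{2}-\frac{\theta_0^2}{4}\right],\qquad 
\mu=r^2+\Big(\frac{L\,\delta\nu}{4}\Big)^2+\Big(\frac{\pi\theta_0\,\delta F}{\Omega_g}\Big)^2+\Big(\frac{\theta_0^3\,\delta b}{48}\Big)^2 .$$

*If $\mu\le2$, the projected signal energy is at least $(1-\mu/2)^2E_G$ at some vertex of the grid cell containing*

$$\nu_*=\omega_*P_g,\qquad 2\pi F_*=\omega_*-\beta\gamma\Omega_g,\qquad b_*=\beta,\tag{3}$$

*where $\omega_*=2\pi f_0-\beta\kappa(\Omega-\Omega_g)$ and $\kappa=1-\theta_0^2/4$.*

*Proof.* We have

$$\sin(\theta+\xi)=\sin\theta+\kappa\xi+\int_0^\xi[\cos(\theta+v)-\kappa]\,dv .$$

The integrand has modulus at most $(\theta_0+\bar\xi)^2/2-\theta_0^2/4$. Since $\xi$ is linear in $t$, the phase $\phi$ equals (2) at the parameters (3), plus a constant and a remainder bounded by $r$.

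Round each of the three parameters independently to one of its two neighbouring grid values, with probabilities that make the mean error zero. Each error has variance at most a quarter of the squared step. Measure $l$ from the middle gate, which changes only the constant phase. At every sample the expected squared phase error is then at most $\mu$.

Hence some vertex has mean squared phase error at most $\mu$ when samples are weighted by $|h_K|^2/E_G$. Project the signal onto the unit vector proportional to $(\mathcal A_1u_1+\mathcal A_2u_2)e^{i\tilde\phi}$ on the gates. Since $\cos x\ge1-x^2/2$, the result has modulus at least $(1-\mu/2)\sqrt{E_G}$. ∎

The lemma holds for every polarization and every pattern of gaps. At the descending node it holds with $\beta$ replaced by $-\beta$ in (3) and in $\omega_*$.

## 3 Search Results and Analysis

### 3.1 Results

To compare all quadratic searches, we use the idealized model of one detector with constant response and no gaps. The signal is $\sqrt E\,s$ up to a constant phase, where $s=T^{-1/2}e^{i\phi}\in L^2[0,T]$. The search region consists of

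- $f_0$ in a band of width $B\ge\beta_0\Omega_0$;
- $\beta_0/2\le\beta\le\beta_0$, with $t_{\rm asc}$ arbitrary;
- $\Omega_0\le\Omega\le(1+q)\Omega_0$, with $q\le1$.

Put $n=BT$ and $M=\Omega_0T/2\pi$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants.

A *quadratic template* is a Hermitian operator $W$ of Hilbert–Schmidt norm $\|W\|=1$. For data $x$, the centred statistic $x^\dagger Wx-\operatorname{tr}W$ has unit variance in noise and expected SNR $E\,s^\dagger Ws$. We call $s^\dagger Ws$ the *response*. This class includes cross-correlation with any pairs and weights, stacked $\mathcal F$-statistics, and sums of sideband powers. Let $N(\varepsilon)$ be the size of the smallest bank in which every signal has response at least $\varepsilon$ to some template.

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Suppose*

$$C\max(\beta_0^{-1/3},M^{-1})\le\varepsilon\le c,\qquad q\ge(M\beta_0\varepsilon^2)^{-1},$$

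*and put $N_*=nMq\beta_0^3\varepsilon^8$.*

*(a) A gated bank of $O(N_*)$ templates attains response $\varepsilon$. It can be evaluated in $O(N_*\log n)$ operations.*

*(b) If $q\le c(\beta_0\varepsilon^5)^{1/4}$, then $N(\varepsilon)\asymp N_*$.*

The lower limit on $q$ says that the period is resolved. Part (b) covers a full octave of periods once $\varepsilon$ exceeds a constant multiple of $\beta_0^{-1/5}$.

For comparison, a statistic with lags at most $T_{\max}$ has $\varepsilon^2\le2T_{\max}/T$, by the Cauchy–Schwarz inequality. Put $\zeta=\min(1,T_{\max}/P_{\rm orb})$. The published metrics [2, 7] require of order $BT_{\max}$ frequencies, $\beta_0\zeta$ values each of $a_p$ and $t_{\rm asc}$, and $qM\beta_0\zeta$ periods. With $T_{\max}\asymp\varepsilon^2T$, their product is of order

$$N_*\min(M^3,\varepsilon^{-6}).\tag{4}$$

#### 3.1.1 Attaining the count

*Proof of Theorem 1(a).* Take $\theta_0=8\pi\varepsilon$ and $\bar\xi=1/(4\beta_0\theta_0^2)$. The hypotheses give $\bar\xi\le\theta_0\le1$, so $r\le1/2$. Choose steps that make each other term of $\mu$ at most $1/4$. The gates contain a fraction at least $\theta_0/2\pi$ of the energy. By Lemma 1, the rank-one projector onto some template has response at least $\theta_0/8\pi=\varepsilon$.

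To ensure $|\xi|\le\bar\xi$, we need $O(\beta_0\theta_0^2)$ values of $t_g$ and $O(qM\beta_0\theta_0^2)$ values of $\Omega_g$. The grids in $b$, $F$ and $\nu$ have $O(\beta_0\theta_0^3)$, $O(B\theta_0/\Omega_0)$ and $O(M)$ points. The product is $O(N_*)$. With data sampled at rate $O(B)$, the FFT lengths are comparable to the numbers of outputs, which gives the operation count. ∎

In this model $Z$ is exponentially distributed in noise. With $N$ templates, the threshold $Z_{\rm th}=\ln(N/\alpha)$ therefore gives false alarm probability at most $\alpha$. The component of the data along the projected signal shows that the detection probability is at least

$$\Phi\big(\sqrt2\,(\sqrt{\varepsilon E}-\sqrt{Z_{\rm th}})\big),\tag{5}$$

where $\Phi$ is the standard normal distribution function. Thus $\varepsilon\asymp Z_{\rm th}/E$ suffices for detection, while an expected SNR of one already requires $\varepsilon\ge1/E$.

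For the narrowest gates, the same order of count covers eccentric orbits.

**Corollary.** *Let $\phi=2\pi f_0t-\psi(\Omega t)$, where $\psi$ is any unknown $2\pi$-periodic function with $|\psi'''|\le\beta_0$. Suppose $\beta_0\ge1$, $M\ge2$ and $qM\beta_0^{1/3}\ge1$. Then $O(nMq\beta_0^{1/3})$ gated templates attain response $\gtrsim\beta_0^{-1/3}$.*

*Proof.* Periodicity gives a zero of $\psi''$, which we use in place of the node. Take $b=0$ and $\theta_0=\bar\xi=\beta_0^{-1/3}/2$. On the gates, $\psi$ differs from a linear function of $\theta+\xi$ by at most $1/6$. Also $|\psi'|\lesssim\beta_0$, so the range of $F$ is still $O(B)$. The rounding and counting arguments now apply unchanged. ∎

#### 3.1.2 Optimality

We bound the set of signals that a single template can cover, using the duality argument familiar from Fourier restriction theory [13]. Write $\phi=\omega t-\operatorname{Im}(ze^{i\Omega t})$, with $|z|=\beta$.

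First we need an estimate for one orbit. Let $\Psi$ be a linear function plus at most two sinusoids with angular frequencies in $[1,2]$. On an interval $I$ of length at most $2\pi$, define

$$H=\min_{t\in I}\max\big(1,|\Psi'|,|\Psi''|^{1/2},\dots,|\Psi^{(5)}|^{1/5}\big).$$

Then

$$\Big|\int_Ie^{i\Psi}dt\Big|\lesssim 1/H .\tag{6}$$

Indeed, $\Psi''$ and each $\Psi^{(m)}\pm H^m$ solve a fifth-order linear differential equation with bounded constant coefficients. Each therefore vanishes identically or has $O(1)$ zeros in $I$. If $H>1$, we can split $I$ into $O(1)$ intervals, on each of which $\Psi'$ is monotone and one fixed derivative obeys $|\Psi^{(m)}|\ge H^m$. Van der Corput's lemma [13, Ch. VIII] bounds the integral over each by $O(1/H)$.

Suppose further that $\Psi=kt-\operatorname{Im}(we^{it})+R$, where the first three derivatives of $R$ are $O(d)$. At the point attaining $H$, write $we^{it}=p_1+ip_2$. The first three derivatives of $\Psi$ give

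$$|k-p_1|\lesssim H+d,\qquad|p_2|\lesssim H^2+d,\qquad|p_1|\lesssim H^3+d .$$

Since $|w|^2-k^2=p_2^2+(p_1-k)(p_1+k)$, it follows that

$$\big||w|^2-k^2\big|\lesssim H^4+dH^3+d^2 .\tag{7}$$

With $d=0$, (6) and (7) recover the standard Bessel bound $J_k(r)^2\lesssim|r^2-k^2|^{-1/2}$.

**Lemma 2 (equal periods).** *Fix $\Omega$, let $m=\lceil\Omega T/2\pi\rceil$, and restrict $\omega$ to $(\Omega/m)\mathbb Z$. Measure sets of signals by counting in $\omega$ and by area in $z$. Then every set $A$ satisfies $\|\int_Ass^\dagger\|\lesssim|A|^{5/6}$.*

*Proof.* Extend the signals to $m$ full periods and renormalize them. The original operator is at most twice a compression of the extended one, so it suffices to treat the latter. Its squared norm is $\iint_{A\times A}|s^\dagger s'|^2$.

The overlap now vanishes unless $\omega-\omega'=k\Omega$ with $k$ an integer, in which case its modulus is $|J_k(|z-z'|)|$. The classes of $\omega$ modulo $\Omega$ thus contribute additively. Because $x^{5/3}$ is superadditive, we may treat a single class, with planar slices $A_k$.

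Let $U,V$ be planar sets and $\Pi=|U||V|$. Averaging over the unit circle is bounded from $L^{3/2}(\mathbb R^2)$ to $L^3(\mathbb R^2)$ [14]. By scaling, the pairs in $U\times V$ with $|z-z'|^2\in[y,y+dy]$ have measure $\lesssim\Pi^{2/3}y^{-1/3}dy$. For $k\ne0$ and any $D>0$, the Bessel bound gives

$$\iint_{U\times V}J_k^2\lesssim\Pi^{2/3}\!\!\int_{y\ge0,\ |y-k^2|\le D}\!\frac{dy}{y^{1/3}|y-k^2|^{1/2}}+\frac{\Pi}{D^{1/2}}
\lesssim\frac{\Pi^{2/3}D^{1/2}}{|k|^{2/3}}+\frac{\Pi}{D^{1/2}} .$$

For $D\le k^2/2$, the last step uses $y\asymp k^2$. For larger $D$, the integral is $O(D^{1/6})$, which also suffices. Choosing $D=\Pi^{1/3}|k|^{2/3}$ gives $|k|^{-1/3}\Pi^{5/6}$.

For $k=0$, the choice $D=\Pi^{1/2}$ gives $O(\Pi^{3/4})$. The trivial bound is $\Pi$, and $\min(\Pi,\Pi^{3/4})\le\Pi^{5/6}$. Therefore

$$\Big\|\int_Ass^\dagger\Big\|^2\lesssim\sum_{k,k'}\frac{|A_k|^{5/6}|A_{k'}|^{5/6}}{(1+|k-k'|)^{1/3}}\lesssim|A|^{5/3}.$$

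The last step is the discrete Hardy–Littlewood inequality, which says that this kernel is bounded on $\ell^{6/5}\times\ell^{6/5}$ [15]. ∎

**Lemma 3 (different periods).** *Two signals in the search region with $j=\beta_0T|\Omega-\Omega'|>0$ satisfy*

$$|s^\dagger s'|\lesssim j^{-1/2}+M^{-1}+\beta_0^{-1/3}+q^{4/5}\beta_0^{-1/5}.$$

*Proof.* Choose the unit of time so that $\Omega=1$ and $\Omega'=1+\Delta$, with $0<\Delta\le q$. Then $T\asymp M$. Put $d=\beta_0\Delta$ and $\eta=1/T+\Delta$. The phase difference is

$$\Psi=kt-\operatorname{Im}[w(t)e^{it}],\qquad w(t)=z-z'e^{i\Delta t},\qquad k=\omega-\omega' .$$

Divide $[0,T]$ at the points $2\pi l$, and let $H_l$ be the value of $H$ on interval $l$. By (6), the overlap is at most a constant times the mean of $1/H_l$.

Replacing $w(t)$ by $w(2\pi l)$ on interval $l$ leaves a remainder with derivatives $O(d)$. Thus (7) bounds $X_l=\big||w(2\pi l)|^2-k^2\big|$ in terms of $H_l$. Also, $\Psi^{(4)}+\Psi''$ is a single sinusoid of amplitude $\gtrsim d$. It and its derivative cannot both be small, so $H_l^5\gtrsim d$.

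For suitable constants $c_1,c_2$,

$$X_l=2|zz'|\,|\cos(2\pi\Delta l+c_1)-c_2| .$$

In each period of the cosine, this expression is at most $X$ on $O(1)$ intervals of total length $O(\sqrt X/\beta_0)$. The angles $2\pi\Delta l$ meet $O(1+\Delta T)$ periods. The fraction of indices with $X_l\le X$ is consequently $\lesssim\eta(1+\sqrt X/d)$. By (7), the fraction with $1/H_l>v$ is

$$\lesssim\eta+\min(1,\eta d^{-1}v^{-2})+\min(1,\eta d^{-1/2}v^{-3/2}).$$

This fraction vanishes once $v$ exceeds a constant times $\min(1,d^{-1/5})$. Integrating over $v$ gives

$$|s^\dagger s'|\lesssim\eta\min(1,d^{-1/5})+(\eta/d)^{1/2}+(\eta^2/d)^{1/3}.$$

Since $j=dT$, the three terms are bounded by constant multiples of

$$T^{-1}+\Delta^{4/5}\beta_0^{-1/5},\qquad j^{-1/2}+\beta_0^{-1/2},\qquad(jT)^{-1/3}+\beta_0^{-1/3}.$$

Finally, $(jT)^{-1/3}\le j^{-1/2}+T^{-1}$. ∎

*Proof of Theorem 1(b).* At each $\Omega$, use the signals and measure of Lemma 2, and integrate over $y=\beta_0T\Omega$. The search region has total measure $\asymp nMq\beta_0^3$.

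Let $A$ be the set of these signals with response at least $\varepsilon$ to a template $W$, and put $S=\int_Ass^\dagger$. Then

$$\varepsilon|A|\le\operatorname{tr}(WS)\le\|S\| .$$

For small enough $c$ and large enough $C$, Lemma 3 gives $|s^\dagger s'|\le\varepsilon/2$ whenever $|y-y'|>Y$, for some $Y\asymp\varepsilon^{-2}$. Partition the $y$ axis into intervals of length $Y$, with corresponding sets $A^{(i)}$ and operators $S_i$. All remaining pairs lie in equal or adjacent intervals. By the Cauchy–Schwarz inequality,

$$\|S\|^2=\iint_{A\times A}|s^\dagger s'|^2\le\frac{\varepsilon^2|A|^2}{4}+3\sum_i\|S_i\|^2 .$$

Applying Lemma 2 at each $y$, followed by the triangle and Hölder inequalities, gives $\|S_i\|\lesssim Y^{1/6}|A^{(i)}|^{5/6}$. Hence

$$\varepsilon^2|A|^2\lesssim Y^{1/3}|A|^{5/3},\qquad\text{so}\qquad|A|\lesssim Y\varepsilon^{-6}\asymp\varepsilon^{-8}.$$

Covering the region therefore takes $\gtrsim N_*$ templates. Part (a) gives the reverse bound. ∎

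### 3.2 Cost of a Search for Injection 17

We return to the full model of Section 2. O3 spans GPS times 1238166018 to 1269363618 [16]. All data thus lie within $1.69\times10^7$ s of the reference node, and $L\le373$. We sample the band 889.7–895.3 Hz at 5.6 Hz and gate both nodes with $\theta_0=0.28$. Table 1 gives the bank.

| Parameter | Region, containing that of [3] | Grid |
|---|---|---|
| $t_{\rm asc}$ (GPS) | $1255029394\pm165$ | 21 cell midpoints $t_g$ |
| $P_{\rm orb}$ (s) | $83941.19\pm0.056$ | 2 cell midpoints $P_g$ |
| $a_p$ (lt-s) | $1.43$–$3.21$, so $7996\le\beta\le18052$ | 20 values $\lvert b\rvert=7990,8520,\dots,18060$ |
| $f_0$ (Hz) | $890$–$895$ | $2^{18}$ values of $F$ and $2^{11}$ of $\nu$ |

*Table 1: Gated bank for injection 17. There are $840\times2^{29}<4.51\times10^{11}$ templates per node. Descending gates are offset by $P_g/2$ and use negative $b$.*

We combine the nodes by a standard coincidence step. An ascending template ($+$) and a descending template ($-$) are *paired* if they share $(t_g,P_g)$ and

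$$|b_++b_-|\le530,\qquad \Big|F_--F_+-\frac{\gamma\Omega_gb_+}{\pi}\Big|\le0.0127\ {\rm Hz},\qquad|\nu_+-\nu_-|\le0.082\ \ ({\rm mod}\ 2\pi).\tag{8}$$

We declare a detection if some pair has $Z_++Z_->54$.

**Theorem 2.** *In Gaussian noise this search has false alarm probability below 1%. Consider a signal in the region of Table 1, and let $E_G$ be its total energy in both sets of gates of the nearest $(t_g,P_g)$. If $E_G\ge108$, it is detected with probability above 95%, for any polarization and any gaps.*

*Proof.* The nearest trial ephemeris has $|\Omega-\Omega_g|\le2.5\times10^{-11}\,{\rm s}^{-1}$ and $|t_{\rm asc}-t_g|\le7.86$ s. Thus we may take $\bar\xi=1.011\times10^{-3}$, which gives $r\le0.364$.

The orbital delay should be evaluated at the emission time. With $v=a_p\Omega\le2.41\times10^{-4}$, this adds $(\beta v/2)\sin2\Omega(t-t_{\rm asc})$ to (1), with a further error below $0.002$. On the gates the added term differs from a linear function of $\theta$ by at most

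$$2.18\,[(2\theta_0)^3/24+2\bar\xi]<0.021 .$$

The linear part shifts $F_*$ equally at both nodes. The proof of Lemma 1 therefore applies with $r=0.39$, and

$$\mu\le0.39^2+0.287^2+0.252^2+0.243^2<0.36 .$$

By (3), the exact parameters at the two nodes have $b_\pm=\pm\beta$. They also satisfy

$$|F_--F_+-\gamma\Omega_g\beta/\pi|<2\times10^{-7}\ {\rm Hz},\qquad|\nu_+-\nu_-|\le2\beta|\Omega-\Omega_g|P_g<0.0758 .$$

Rounding moves each parameter by at most one step, so the two templates supplied by Lemma 1 satisfy (8). Their combined projected energy is at least $0.82^2E_G$. As in (5), the detection probability is at least

$$\Phi\big(\sqrt2\,(0.82\sqrt{108}-\sqrt{54})\big)>\Phi(1.65)>0.95 .$$

Each template has at most $3\times1190\times53<1.9\times10^5$ partners, so there are fewer than $8.6\times10^{16}$ pairs. The two sets of gates are disjoint, so in noise $Z_++Z_-$ is a sum of at most four independent unit exponentials. The false alarm probability is at most

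$$8.6\times10^{16}\,e^{-54}\Big(1+54+\frac{54^2}{2}+\frac{54^3}{6}\Big)<0.009 .\qquad∎$$

**Operation count.** We use the conventional $5m\log_2m$ operations for an FFT of length $m$, and omit the one-time barycentring. The weights $u_1,u_2$ are orthonormalized and the detectors summed before transforming.

For each output and each of the two channels, the FFT over $l$ costs 55 operations. The FFTs within gates cost $90\times373/2048<17$, and phase factors cost fewer than 4. Forming and thresholding $Z$ brings the total to at most 160 per template, or

$$2\times4.51\times10^{11}\times160<1.5\times10^{14}\ \text{operations}.$$

Pairing adds negligible work. Only templates with $Z>27$ need their partners checked, and about 50 are expected in noise. Stepping through $b$ in order requires storing four arrays of $Z$ values at a time.

At a nominal $10^9$ operations per second, the search takes under two CPU days. This is about $2\times10^5$ times below the estimate in [3]. It is also below the roughly ten CPU days implied there for the unsuccessful 300 s search.

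We can also estimate the cost of resampling [4] at $T_{\max}=4800$ s. The metric of [2] gives $\sqrt{g_{a_pa_p}}\approx580\ {\rm s}^{-1}$ and $\sqrt{g_{t_{\rm asc}t_{\rm asc}}}\approx0.10\ {\rm s}^{-1}$. A four-dimensional rectangular grid with our worst-case mismatch of 0.36 then has about $10^5$ points in $(a_p,t_{\rm asc})$. Each needs about $3\times10^{10}$ operations for unpadded FFTs of the two detectors' data. Those transforms alone cost about twenty times our whole search.

**Energy of the injection.** Averaged over polarization angle,

$$E\approx\tfrac12\langle F_+^2+F_\times^2\rangle\,(h_0^{\rm eff})^2\,T_{\rm data}/S_n .$$

We take $h_0^{\rm eff}=6.21\times10^{-26}$ [3], 500 detector days [16], the sky average $\langle F_+^2+F_\times^2\rangle=0.4$, and an assumed noise level $\sqrt{S_n}=7\times10^{-24}\,{\rm Hz}^{-1/2}$. These give $E\approx680$ and $E_G\approx(2\theta_0/\pi)E\approx120$, above the required 108.

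As a check, the idealized SNR $E\sqrt{2T_{\max}/T}$ is about 3 at 300 s and 12 at 4800 s, consistent with the findings of [3]. The value of $E_G$ is nevertheless an estimate, uncertain by tens of percent. Gates 25% wider would offset a 20% deficit, at about $1.25^8\approx6$ times the cost.

## 4 Conclusions

When the orbital period must be searched, gating at the nodes lowers the template count of semicoherent searches by a factor of order $\min(M^3,\varepsilon^{-6})$ at equal expected SNR. In the range of Theorem 1(b), no choice of pairs or weights does better by more than a constant. For injection 17, it replaces a search estimated at $3.5\times10^5$ CPU days with one of $1.5\times10^{14}$ operations and proved error probabilities.

The results have three limitations.

- **Phase coherence.** The method needs coherence over the whole run. The injections have constant frequency, but spin wandering in Sco X-1 may prevent this, and the methods of [4, 6, 8] tolerate wandering better. The injected sky position must also be used, since the rounding of right ascension noted in [3] causes an annual phase error of order ten radians.
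- **Scope of Theorem 1.** It concerns fixed banks of quadratic statistics, so it does not bound adaptive pruning. Its constants, and the logarithmic threshold in (5), matter in practice. We do not claim a practical octave-wide period search at the amplitude of injection 17.
- **Real data.** Theorem 2 assumes Gaussian noise and the stated gate energy. Recovering the injection from O3 data remains to be done.
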